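\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand*{\f}[1]{\mathfrak{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{es}[thm]{Example}

\title[Generic subvarieties of hypercomplex nilmanifolds]{A quaternionic radical and the generic subvarieties of hypercomplex nilmanifolds}
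\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soldatenkov and Verbitsky asked whether, for a generic induced complex structure, all subvarieties of a compact Obata-flat $\SL(n,\HH)$-manifold are flat. We show that the answer is negative. We also attach a radical to every hypercomplex nilmanifold and prove that, generically, the subvarieties tangent to it are sub-nilmanifolds. As an application, their companion question on nilmanifolds has a positive answer for all $2$-step nilmanifolds, and on these manifolds their theorem on subvarieties of small codimension holds without an HKT metric.
\end{abstract}

\maketitle

\section{Introduction}

A hypercomplex manifold $(M,I,J,K)$ carries a sphere $S^2$ of \emph{induced} complex structures $L=aI+bJ+cK$. A property is said to hold for \emph{generic} $L$ if it holds outside a countable subset of $S^2$. A basic theorem of Verbitsky \cite{Ver95} states that, if $M$ is compact hyperk\"ahler and $L$ is generic, then every subvariety of $(M,L)$ is \emph{trianalytic}, i.e.\ complex for all the induced structures. On a hyperk\"ahler torus these subvarieties are again tori, see \cite{KV98}. The proof of Verbitsky's theorem detects a subvariety by its homology class. Without a K\"ahler metric this class may vanish, and one is led to ask how much of the picture survives.

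The problem was taken up by Soldatenkov and Verbitsky \cite{SV12} for compact \emph{$\SL(n,\HH)$-manifolds}, namely those whose Obata connection has holonomy in $\SL(n,\HH)$. All hypercomplex nilmanifolds belong to this class \cite{BDV09}. Assuming that an HKT metric exists, they proved that a generic $(M,L)$ has no divisors and that its subvarieties of codimension $2$ are trianalytic. They left open whether the metric is needed. They also conjectured that the behaviour of tori extends in two directions, which they formulated as follows.

\medskip

{\bf Question A \cite{SV12}:} Let $M$ be a compact $\SL(n,\HH)$-manifold with flat Obata connection, and let $L$ be generic. Are all subvarieties of $(M,L)$ flat?

\smallskip

{\bf Question B \cite{SV12}:} Let $M$ be a hypercomplex nilmanifold, and let $L$ be generic. Are all subvarieties of $(M,L)$ nilmanifolds?

\medskip

The known results point towards positive answers. Abasheva and Verbitsky \cite{AV23} showed that a hypercomplex nilmanifold has algebraic dimension zero for generic $L$. When the hypercomplex structure is abelian, which by \cite{BDV09} is the HKT case, they proved that all subvarieties are trianalytic nilmanifolds. Beyond this case, Gorginyan \cite{Gor23} addressed the non-existence of curves under a hypothesis called $\HH$-solvability. The latter has been verified for Obata-flat nilmanifolds in \cite{Gor24} and for $2$-step nilmanifolds in \cite{ABB25}.

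The aim of this paper is to settle Question A, and to describe the subvarieties of every dimension on a large class of nilmanifolds with no HKT metric. We start with the former.

\begin{maintheorem}\label{mainflat}
There is a compact $\SL(22,\HH)$-manifold $M$ with flat Obata connection such that, for every $L\in S^2$, the manifold $(M,L)$ contains a compact complex submanifold $X_L$ whose tangent bundle admits no holomorphic connection.
\end{maintheorem}

Thus $X_L$ is not totally geodesic in $M$, and it is not even biholomorphic to a manifold with a complex affine structure. Question A has therefore a negative answer, whether flatness is understood extrinsically or intrinsically.

Both $M$ and $X_L$ are nilmanifolds, which suggests that homogeneity is the property to look for. To state our result, we borrow a notion from Fusi and Gentili \cite{FG26}. They replace the solvable radical of a Lie algebra by one adapted to the complex structure. We use a quaternionic variant. The \emph{radical} $\Rad(\g,\HH)$ of a hypercomplex Lie algebra $\g$ is the largest ideal admitting a filtration by $\HH$-invariant ideals of $\g$ with abelian quotients, see Definition \ref{defrad}. It defines a foliation on any nilmanifold with Lie algebra $\g$.

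\begin{maintheorem}\label{mainrad}
Let $M$ be a hypercomplex nilmanifold with Lie algebra $\g$, and let $L$ be generic. Then every irreducible subvariety of $(M,L)$ tangent to $\Rad(\g,\HH)$ is a sub-nilmanifold of algebraic dimension zero.
\end{maintheorem}

The radical is the whole Lie algebra if $\g$ is $2$-step nilpotent, and also if the hypercomplex structure is abelian, see Proposition \ref{twostep}. This leads to our main application.

\begin{maintheorem}\label{maintwostep}
Let $M$ be a hypercomplex nilmanifold with $\Rad(\g,\HH)=\g$, for instance any $2$-step hypercomplex nilmanifold. For generic $L$,
\begin{enumerate}
\item every irreducible subvariety of $(M,L)$ is a sub-nilmanifold of algebraic dimension zero;
\item $(M,L)$ has no divisors, and its subvarieties of codimension $2$ are trianalytic.
\end{enumerate}
\end{maintheorem}

Two difficulties separate these statements from the abelian case. First, the ideals involved need not be rational, so there is no fibration along which to run an induction. Second, trianalyticity is false: it fails in codimension $4$ on a $2$-step nilmanifold, see Example \ref{iwasawa}. Indeed, different cosets of one rational subgroup may be complex for different $L$. Counting rational objects is then not enough, and we complement it with Liouville's theorem for a period map, see Proposition \ref{rigidity}.

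Homogeneity itself comes from the next result, which involves a single complex structure. For tori it follows from Ueno's structure theorem \cite{Uen75}. Subvarieties of complex parallelisable manifolds are studied in \cite{Win98}.

\begin{maintheorem}\label{mainueno}
In a nilmanifold with a left-invariant complex structure, every irreducible subvariety of algebraic dimension zero is a sub-nilmanifold.
\end{maintheorem}

We do not decide Question B when $\Rad(\g,\HH)\neq\g$, nor whether the HKT hypothesis in \cite{SV12} can be dropped on arbitrary $\SL(n,\HH)$-manifolds.

\medskip

The material is arranged in four further sections. Section \ref{secprel} collects the background on nilmanifolds and introduces the radical. Theorem \ref{mainueno} is proved in Section \ref{secueno}, and Theorems \ref{mainrad} and \ref{maintwostep} in Section \ref{secgeneric}. Section \ref{secflat}, which depends only on Section \ref{secprel}, contains the proof of Theorem \ref{mainflat}.

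\medskip

{\bf Notations.}
\begin{itemize}
\item $G$ is a simply connected nilpotent Lie group, $\Gamma\subset G$ is a lattice and $M=\Gamma\backslash G$. Lie algebras are denoted by gothic letters and complexifications by the subscript $\C$. We write $\g'=[\g,\g]$, and $\f z$ for the centre of $\g$.
\item A \emph{subvariety} is a closed analytic subset. An irreducible subvariety has \emph{algebraic dimension zero} if its meromorphic functions are constant. Dimensions of subvarieties are complex.
\item The sphere $S^2$ is identified with the set of unit imaginary quaternions. The unit $\sqrt{-1}$ used to complexify commutes with $\HH$.
\end{itemize}

\section{Preliminaries}\label{secprel}

A connected subgroup $H\subseteq G$ is \emph{rational} if $\Gamma\cap H$ is a lattice in $H$. We need the following facts from Malcev's theory, see \cite[Chapter II]{Rag72}. There are countably many rational subgroups. Every subgroup of $\Gamma$ is a lattice in its real Zariski closure, which is rational. A basis of $\g$ with rational structure constants gives a lattice for which all subalgebras spanned by basis vectors are rational.

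We also use three standard facts on complex algebraic groups, see \cite{PV94}.
\begin{enumerate}
\item[(F1)] Connected complex Lie subgroups of a unipotent group are algebraic, and its homogeneous spaces are affine spaces.
\item[(F2)] (Kostant--Rosenlicht) The orbits of a unipotent group on an affine variety are closed.
\item[(F3)] (Rosenlicht) If an algebraic group acts on an irreducible variety and all invariant rational functions are constant, then there is a Zariski open orbit.
\end{enumerate}

The next lemma is well known.

\begin{lem}\label{factor}
Let $N$ be a simply connected nilpotent Lie group and let $A,B$ be connected subgroups with $\f a+\f b=\f n$. Then $N=AB$.
\end{lem}
\begin{proof}
By induction on the dimension, any element of $N$ can be written as $a\exp(\zeta)b$ with $a\in A$, $b\in B$ and $\zeta$ central. Write $\zeta=\xi+\eta$ with $\xi\in\f a$, $\eta\in\f b$. Then $[\xi,\eta]=[\xi,\zeta]=0$, so $\exp\zeta=\exp\xi\exp\eta$.
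\end{proof}

\subsection{Complex nilmanifolds}
Let $L$ be a left-invariant complex structure on $G$. We identify $T_zG$ with $\g$ by sending $\xi$ to the velocity of $\exp(s\xi)z$ at $s=0$. The complex structure at $z\in G$ then reads
\[
L_z:=\Ad_z\circ L\circ\Ad_z^{-1}\,.
\]
A connected subgroup $H$ is \emph{complex at $z$} if $L_z\h=\h$. This happens exactly when $Hz$ is a complex submanifold of $G$. Note that an $L$-invariant ideal is preserved by every $L_z$.

\begin{defn}
A \emph{sub-nilmanifold} of $(M,L)$ is the image of a coset $Hz$, where $H$ is rational and complex at $z$.
\end{defn}

Such an image is a compact embedded submanifold. It is a complex nilmanifold with Lie algebra $(\Ad_z^{-1}\h,L)$.

Let $G^{0,1}\subset G_\C$ be the subgroup with Lie algebra $\g^{0,1}$. Since $\g_\C=\g\oplus\g^{0,1}$, Lemma \ref{factor} shows that
\begin{equation}\label{affine}
(G,L)\longrightarrow G_\C/G^{0,1}
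\end{equation}
is a $G$-equivariant biholomorphism; compare \cite{HRSTW26,Kan26}. We use \eqref{affine} to view $G$ as an affine space with an algebraic action of $G_\C$. The isotropy algebra at $z$ is $\Ad_z\g^{0,1}$, the $(0,1)$-space of $L_z$.

If $\f q$ is the $(0,1)$-space of a complex structure on $\g$ and $\f b\subseteq\g$ is a real subspace, then
\begin{equation}\label{half}
\dim_\C(\f b_\C\cap\f q)\le\tfrac12\dim_\R\f b\,,
\end{equation}
with equality if and only if $\f b$ is invariant. Hence invariance of $\f b$ is a Zariski closed condition in any algebraic family of such spaces $\f q$.

Finally, let $X\subseteq M$ be an irreducible subvariety. A \emph{lift} $\tilde X$ of $X$ is an irreducible component of its preimage in $G$. Let $\Lambda\subseteq\Gamma$ be the stabiliser of $\tilde X$. The normalisation of $\tilde X$ is a Galois covering of that of $X$, with group $\Lambda$. In particular $\Lambda\backslash\tilde X$ is compact, and meromorphic functions on $X$ correspond to $\Lambda$-invariant ones on $\tilde X$.

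\subsection{The radical of a hypercomplex Lie algebra}
A hypercomplex structure on $\g$ is a left $\HH$-module structure for which every $L\in S^2$ is integrable. By \cite{Oba56}, integrability amounts to the existence of a linear map $\xi\mapsto\nabla_\xi$ from $\g$ to $\mathrm{End}_\HH(\g)$ with
\[
\nabla_\xi\eta-\nabla_\eta\xi=[\xi,\eta]\,,\qquad\xi,\eta\in\g\,.
\]
This map is unique and is called the \emph{Obata connection}.

Consider the ideals $\f r$ admitting a chain
\begin{equation}\label{chain}
\f r=\f a_0\supseteq\f a_1\supseteq\dots\supseteq\f a_l=0\,,\qquad[\f a_j,\f a_j]\subseteq\f a_{j+1}\,,
\end{equation}
of $\HH$-invariant ideals of $\g$. If $\f r$ and $\f s$ are of this kind, so is $\f r+\f s$: take the ideals $\f a_j+\f s$, followed by a chain for $\f s$.

\begin{defn}\label{defrad}
The \emph{radical} $\Rad(\g,\HH)$ is the largest ideal admitting a chain \eqref{chain}.
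\end{defn}

\begin{rmk}
The notions of solvability in \cite{FG26,Gor23} use an adapted derived series. As observed in \cite{FG26}, the terms of such a series need not be ideals of $\g$. We impose this stronger requirement because our filtration must be preserved by all the structures $L_z$. The results of \cite{Gor23} are not used below.
\end{rmk}

The first case of the following proposition sharpens the $\HH$-solvability proved in \cite{ABB25}.

\begin{prop}\label{twostep}
Let $\g$ be a nilpotent hypercomplex Lie algebra. If $\g$ is $2$-step nilpotent, or if the hypercomplex structure is abelian, then $\Rad(\g,\HH)=\g$.
\end{prop}
\begin{proof}
An abelian structure preserves the centre and descends to an abelian structure on the quotient. So in this case the upper central series gives a chain \eqref{chain}.

Assume now $\g'\subseteq\f z$, and set
\[
\f p:=\{\zeta\in\g\mid\nabla_\xi\zeta=0\text{ for all }\xi\in\g\}\,.
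\]
This is an $\HH$-invariant abelian subalgebra. We claim that
\begin{equation}\label{central}
\zeta,\,L\zeta\in\f z\ \text{ for some }L\in S^2\quad\Longrightarrow\quad\zeta\in\f p\,.
\end{equation}
Indeed, let $T\xi:=\nabla_\xi\zeta$. By centrality $T=\nabla_\zeta$ and $LT=\nabla_{L\zeta}$, so both maps are $\HH$-linear. If $L'\in S^2$ anticommutes with $L$, we obtain $L'LT=LTL'=LL'T$, whence $T=0$.

For $\zeta\in\f p$ the map $\ad_\zeta=\nabla_\zeta$ is $\HH$-linear. Its image is thus an $\HH$-invariant subspace of $\f z$, and lies in $\f p$ by \eqref{central}. So $\f p$ is an ideal.

Next, take $\xi,\eta\in\f z$ and put $\zeta:=\nabla_\xi\eta=\nabla_\eta\xi$. For $q,q'\in\HH$ we have $\nabla_{q\xi}(q'\eta)=q'\nabla_\eta(q\xi)=q'q\zeta$, and so
\[
[q\xi,q'\eta]=(q'q-qq')\zeta\,.
\]
Therefore $(\Im\HH)\zeta\subseteq\g'\subseteq\f z$, and \eqref{central}, applied to $I\zeta$, gives $\zeta\in\f p$. We have shown that $[\HH\f z,\HH\f z]\subseteq\f p$. The required chain is $\g\supseteq\HH\f z+\f p\supseteq\f p\supseteq0$.
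\end{proof}

\section{Subvarieties of algebraic dimension zero}\label{secueno}

On a torus, Theorem \ref{mainueno} says that the Gauss map is constant. A nilmanifold has in general no holomorphic frame, so we work with jets of all orders instead. The idea of combining jets with (F3) goes back to Gromov's open-dense orbit theorem and to its meromorphic version by Dumitrescu \cite{Dum11}.

\begin{proof}[Proof of Theorem \ref{mainueno}]
Let $X$ be irreducible, of dimension $d$ and of algebraic dimension zero. Fix a lift $\tilde X$ with stabiliser $\Lambda$. Let $H\subseteq G$ be the real Zariski closure of $\Lambda$. Then $H$ is rational and $\Lambda$ is Zariski dense in $H_\C$.

{\bf Step 1}. We show that the $r$-jets of $\tilde X$ at general points lie in one $H_\C$-orbit. Let $\mathcal J_r$ be the algebraic variety of $r$-jets of $d$-dimensional complex submanifolds of the affine space \eqref{affine}. The group $G_\C$ acts on it algebraically, and we have a $\Lambda$-equivariant holomorphic map
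\[
j_r\colon\tilde X_{\rm reg}\to\mathcal J_r\,.
\]
The Zariski closure $V_r$ of its image is irreducible and $H_\C$-invariant.

Choose affine coordinates such that $dx_1\wedge\dots\wedge dx_d$ does not vanish identically on $\tilde X$. In the corresponding chart of $\mathcal J_r$, the components of $j_r$ are the coordinates and their iterated derivatives along $\tilde X$ with respect to $x_1,\dots,x_d$. Such a derivative of a meromorphic function is a ratio of two meromorphic $d$-forms, so all components are meromorphic on $\tilde X$.

Consequently, an $H_\C$-invariant rational function on $V_r$ pulls back to a $\Lambda$-invariant meromorphic function on $\tilde X$, and must be constant. By (F3), $V_r$ has a Zariski open orbit. Its preimage $U_r\subseteq\tilde X_{\rm reg}$ is open and dense.

{\bf Step 2}. We show that $\tilde X$ is an orbit of $H_\C$. The set $U:=\bigcap_rU_r$ is residual in $\tilde X_{\rm reg}$. For $z,z'\in U$, the sets
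\[
\{h\in H_\C\mid h\cdot j_r(z)=j_r(z')\}
\]
are non-empty, algebraic and decreasing in $r$. By noetherianity they have a common element $h$. It maps the germ of $\tilde X$ at $z$ to the germ at $z'$, so $h\tilde X=\tilde X$ by irreducibility.

Thus the closed complex subgroup $S:=\{h\in H_\C\mid h\tilde X=\tilde X\}$ has an orbit $Sz$ containing $U$. Since $S$ has countably many components, Baire's theorem shows that the orbit $S^0z$ of its identity component has dimension $d$. By (F1) and (F2) this orbit is a closed algebraic subvariety, hence $\tilde X=S^0z$. In particular $\tilde X$ is algebraic, and so is $S$. As $\Lambda\subseteq S$, we conclude that $S=H_\C$.

{\bf Step 3}. By Step 2 and (F1), $\tilde X$ is diffeomorphic to $\R^{2d}$. The closed aspherical manifolds $\Lambda\backslash\tilde X$ and $\Lambda\backslash H$ have the same fundamental group, so $\dim H=2d$. The coset $Hz$ is then open and closed in $\tilde X$, that is, $\tilde X=Hz$.
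\end{proof}

\section{Generic induced complex structures}\label{secgeneric}

Throughout this section $\g$ is a nilpotent hypercomplex Lie algebra. We write $\g_L$ for the $(0,1)$-space of $L\in S^2$, and $G_L\subset G_\C$ for the corresponding subgroup. Under the usual identification $S^2=\C\PP^1$, these spaces form an algebraic family. Explicitly, if $L'$ anticommutes with $L$, they are
\begin{equation}\label{twistor}
\{Y+sL'Y\mid Y\in\g_L\}\,,\qquad s\in\C\cup\{\infty\}\,.
\end{equation}
Any two of them are complementary.

For $y=(g,L)\in G_\C\times\C\PP^1$ put $\f q_y:=\Ad_g\g_L$. By \eqref{affine} we have $g\in zG_L$ for a unique $z\in G$, and $\f q_y$ is the $(0,1)$-space of $L_z$. In this way all the structures $L_z$ are parametrised by one complex algebraic variety.

\subsection{Rigidity of polarised subquotients}
We begin by observing that distinct induced structures stay transversal after arbitrary conjugations.

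\begin{lem}\label{transversal}
If $L,L'\in S^2$ are distinct, then $L_z-L'_{z'}$ is invertible for all $z,z'\in G$.
\end{lem}
\begin{proof}
By Lemma \ref{factor} we can write $z^{-1}z'=ab$ with $a\in G_L$ and $b\in G_{L'}$. Then
\[
\Ad_z\g_L\cap\Ad_{z'}\g_{L'}=\Ad_{za}(\g_L\cap\g_{L'})=0\,.
\]
If $L_z\xi=L'_{z'}\xi$, the vector $\xi+\sqrt{-1}L_z\xi$ lies in this intersection, so $\xi=0$.
\end{proof}

Let $V$ be a real vector space and $Q\in\Lambda^2V$ a non-degenerate bivector. We say that a complex structure $T$ on $V$ is \emph{polarised} by $Q$ if $Q=\sum_iv_i\wedge Tv_i$ for some complex basis $(v_i)$. These structures form the Siegel space $\mathcal S_Q$. We recall two classical properties of it, see \cite{Sat80}. It is open and closed in the set of complex structures preserving $Q$, because the signature of the associated Hermitian form is locally constant. Moreover, $T\mapsto V^{0,1}_T$ embeds it as a bounded subset of an affine chart of the Grassmannian of $V_\C$.

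\begin{prop}\label{rigidity}
Let $\f b_0\subsetneq\f b_1\subseteq\g$ be real subspaces, and let $Q$ be a non-degenerate bivector on $V:=\f b_1/\f b_0$. Only finitely many $L\in S^2$ have the following property: for some $z\in G$, the structure $L_z$ preserves $\f b_0$ and $\f b_1$ and induces on $V$ a structure polarised by $Q$.
\end{prop}
\begin{proof}
By \eqref{half}, the points $y\in G_\C\times\C\PP^1$ whose complex structure preserves $\f b_0$ and $\f b_1$ form an algebraic set. On this set both spaces $\f q_y\cap(\f b_i)_\C$ have constant dimension. Their quotient $F_y\subset V_\C$ therefore defines a morphism to the Grassmannian. It is the $(0,1)$-space of the induced structure $T_y$ on $V$.

Now $T_y$ preserves $Q$ if and only if $Q$ maps to zero in $\Lambda^2(V_\C/F_y)$. This condition defines a smaller algebraic set $\mathcal Y$. Let $\mathcal Y_0$ be an irreducible component of $\mathcal Y$ containing a point with $T_y\in\mathcal S_Q$. By connectedness, $T_y\in\mathcal S_Q$ for all $y\in\mathcal Y_0$. The coordinates of $F_y$ are then bounded regular functions on $\mathcal Y_0$, so $T_y$ is constant there.

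On the other hand, two points of $\mathcal Y$ lying over distinct points of $\C\PP^1$ induce distinct structures on $V$. Indeed, by Lemma \ref{transversal} the difference of their complex structures is invertible on $\g$, and hence on the invariant subquotient $V\ne0$. So $\mathcal Y_0$ lies over a single $L$. The claim follows, since $\mathcal Y$ has finitely many components.
\end{proof}

\subsection{Subvarieties tangent to the radical}
We now show that a meromorphic function produces a polarised subquotient taken from a fixed countable list. This replaces the Albanese variety used in \cite{AV23,FGV18}.

\begin{proof}[Proof of Theorem \ref{mainrad}]
Fix a chain \eqref{chain} for $\Rad(\g,\HH)$, and let $A_j:=\exp\f a_j$. An irreducible subvariety is tangent to the radical if and only if its lifts lie in cosets of $A_0$. This property passes to smaller subvarieties.

Suppose that $(M,L)$ contains such a subvariety $X$ with a non-constant meromorphic function $f$. In view of Theorem \ref{mainueno}, it suffices to prove that this happens for only countably many $L$. We take $X$ of minimal dimension $d\ge1$, and fix a lift $\tilde X$ with stabiliser $\Lambda$.

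{\bf Step 1}. We find a rational subgroup $H$ of real dimension $2d-2$ which is normalised by $\Lambda$, is complex at every point of $\tilde X$, and whose orbits are tangent to the level sets of $f$.

Let $\Omega\subseteq\tilde X$ consist of the points lying over smooth points of $X$ where $f$ is holomorphic and $df\ne0$. It is a connected manifold, dense in $\tilde X$. For $z\in\Omega$, the germ at $z$ of the level set of $f$ projects into an irreducible subvariety of $X$ of dimension $d-1$. By minimality and Theorem \ref{mainueno}, this is a sub-nilmanifold. Hence there is a rational subgroup $H_z$, complex at $z$, such that
\[
\h_z=\ker df\subset T_z\tilde X\subseteq T_zG=\g\,.
\]
By Baire's theorem, $H_z$ equals a fixed group $H$ for $z$ in a non-meagre subset of $\Omega$.

The elements of $\h$ generate holomorphic vector fields on $G$. Their being tangent to $\tilde X$ and annihilating $f$ at $z$ is an analytic condition on $z\in\Omega$. It therefore holds everywhere, and $\ker df=\h$ on all of $\Omega$. By continuity, $H$ is complex at every point of $\tilde X$. Finally, in our trivialisation the differential of left translation by $\gamma\in\Lambda$ is $\Ad_\gamma$. Since $f$ is $\Lambda$-invariant, we get $\Ad_\gamma\h=\h$.

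{\bf Step 2}. We construct an equivariant holomorphic map from $\tilde X$ to an abelian subquotient of $\g$. Fix $z\in\tilde X$, and let $j$ be maximal with
\[
\tilde X\subseteq HA_jz\,.
\]
The inclusion holds for $j=0$, and it fails for $j=l$ by dimension. Put
\[
\f b_0:=(\h\cap\f a_j)+\f a_{j+1}\,,\qquad W:=\f a_j/\f b_0\,.
\]
The structure $L_z$ preserves $\h$, $\f a_j$ and $\f a_{j+1}$, so it makes $W$ a complex vector space. Since $[\f a_j,\f a_j]\subseteq\f b_0$, the map $a\mapsto[\log a]$ is a homomorphism $A_j\to W$, trivial on $H\cap A_j$. We can thus define a smooth map
\[
u\colon HA_jz\to W\,,\qquad u(haz):=[\log a]\,,\quad h\in H\,,\ a\in A_j\,.
\]
Its zero set is $HA_{j+1}z$, so $u$ is not constant on $\tilde X$.

We check that $du$ is complex linear at each point $z'=haz$ of $\tilde X$. The tangent space of $HA_jz$ is $\h+\f a_j$, and $L_{z'}$ preserves both summands. On $\h$ we have $du=0$. For $\xi\in\f a_j$ we have $du(\xi)=[\Ad_h^{-1}\xi]$. As $\Ad_a$ acts trivially on $\f a_j/\f a_{j+1}$, it follows that
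\[
du(L_{z'}\xi)=[\Ad_aL_z\Ad_a^{-1}\Ad_h^{-1}\xi]=L_z\,du(\xi)\,.
\]

Any $\gamma\in\Lambda$ belongs to $HA_j$, because $\gamma z\in\tilde X$. Write $\gamma=h'a'$. Then $\gamma haz=(\gamma h\gamma^{-1})h'a'az$, and Step 1 gives
\begin{equation}\label{periods}
u(\gamma z')=u(z')+\chi(\gamma)\,,\qquad\chi(\gamma):=[\log a']\,.
\end{equation}
Note that $\chi(\gamma)$ depends only on $H$, $j$ and $\gamma$, and not on $L$ or $z$.

{\bf Step 3}. We produce the polarisation. Let $\hat X\to X$ be a resolution on which $f$ becomes a holomorphic map to $\C\PP^1$. Let $p\colon\hat X\to C$ be its Stein factorisation, with $C$ a smooth compact curve. By Step 2, $du$ defines a non-zero holomorphic $W$-valued $1$-form on $\hat X$. By Step 1 it vanishes along the smooth fibres of $p$.

These fibres are compact and connected, so $du=p^*\alpha$ for a holomorphic form $\alpha$ defined away from the critical values. The form $\alpha$ extends holomorphically to $C$. Indeed, near a critical value we can pull it back to a disc in $\hat X$ on which $p$ reads $w\mapsto w^m$, and a singularity would survive this operation.

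The map $\pi_1(\hat X)\to\pi_1(C)$ is surjective, so by \eqref{periods} the periods of $\alpha$ lie in $\chi(\Lambda)$. Denoting by $x_1+\sqrt{-1}x_2$ a local coordinate on $C$, set
\[
Q:=\int_C\bigl(\alpha(\partial_{x_1})\wedge\alpha(\partial_{x_2})\bigr)\,dx_1\,dx_2\ \in\Lambda^2W\,.
\]
Let $V\ne0$ be the complex subspace of $W$ spanned by the values of $\alpha$. Since $\alpha(\partial_{x_2})=L_z\alpha(\partial_{x_1})$, the bivector $Q$ lies in $\Lambda^2V$ and polarises $(V,L_z)$. In particular, $Q$ determines $V$. Furthermore, Riemann's bilinear relations give
\[
Q=\sum_i\chi(\gamma_i)\wedge\chi(\gamma_i')
\]
for finitely many $\gamma_i,\gamma_i'\in\Gamma\cap HA_j$.

Let $\f b_1\subseteq\f a_j$ be the preimage of $V$. There are countably many choices for $H$, $j$ and the elements $\gamma_i,\gamma_i'$. So the triple $(\f b_0,\f b_1,Q)$ belongs to a countable set independent of $L$. By Proposition \ref{rigidity} each triple occurs for finitely many $L$, and the proof is complete.
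\end{proof}

\subsection{Small codimension}
The last ingredient needs no assumption on the radical.

\begin{prop}\label{codim}
Let $L$ be generic, and let $\f e\subsetneq\g$ be the $L$-invariant subalgebra of a proper sub-nilmanifold of $(M,L)$. Then $\HH\f e\neq\g$.
\end{prop}
\begin{proof}
For each rational subgroup $H$, consider the algebraic set
\[
\mathcal Y_H:=\{y\in G_\C\times\C\PP^1\mid\dim(\h_\C\cap\f q_y)=\tfrac12\dim\h\}\,.
\]
Split it into finitely many smooth locally closed subvarieties. On each of them the projection to $\C\PP^1$ has finitely many critical values. We discard all these values, for all $H$.

Let $L$ be one of the remaining points, let $H\ne G$ be rational and complex at $z$, and let $\f e=\Ad_z^{-1}\h$. Choose $L'\in S^2$ anticommuting with $L$. The projection $\mathcal Y_H\to\C\PP^1$ has a local holomorphic section through $(z,L)$. In the parameter $s$ of \eqref{twistor}, we write its first component as $zg(s)$, with $g(0)=e$ and $g'(0)=\xi\in\g_\C$.

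Along this section the intersections with $\h_\C$ form a holomorphic vector bundle. Hence every $Y\in\f e^{0,1}$ extends to a holomorphic curve $Y(s)\in\g_L$ such that
\[
\Ad_{g(s)}\bigl(Y(s)+sL'Y(s)\bigr)\in\f e_\C\,.
\]
Differentiating at $s=0$, we obtain
\begin{equation}\label{firstorder}
L'Y\equiv[Y,\xi]\pmod{\f e_\C+\g_L}\,.
\end{equation}
The Lie algebra $\f e^{0,1}$ acts nilpotently on the non-zero space $N:=\g_\C/(\f e_\C+\g_L)$, so $\f e^{0,1}\cdot N\ne N$. By \eqref{firstorder}, $L'\f e^{0,1}$ does not surject onto $N$. Since $L'\f e^{1,0}\subseteq\g_L$, we conclude that $\HH\f e=\f e+L'\f e\ne\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintwostep}]
Part \emph{(1)} follows from Theorem \ref{mainrad} and Proposition \ref{twostep}. For \emph{(2)}, let $\f e$ be the Lie algebra of a proper irreducible subvariety. By Proposition \ref{codim}, $\HH\f e$ has real codimension at least $4$. So the subvariety has complex codimension at least $2$. In case of equality $\f e=\HH\f e$, and the subvariety is complex for every induced structure.
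\end{proof}

Part \emph{(2)} does not extend to codimension $4$, as we now see.

\begin{es}\label{iwasawa}
Let $\g=\HH^3$, with $\HH$ acting on the left and
\[
[(a,b,c),(a',b',c')]:=(0,0,ab'-a'b)\,.
\]
This is a $2$-step nilpotent hypercomplex Lie algebra with rational structure constants. Its Obata connection is $\nabla_{(a,b,c)}(a',b',c')=(0,0,-a'b)$. The subalgebra $\h=\{(0,b,0)\}$ is rational. Given $L\in S^2$, take $z=\exp(-L,0,0)$. Then
\[
\Ad_z^{-1}\h=\{(0,b,Lb)\mid b\in\HH\}
\]
is preserved by $\pm L$ and by no other induced structure. Thus every $(M,L)$ contains a $2$-dimensional complex torus which is not trianalytic.
\end{es}

\section{Flat manifolds with non-flat subvarieties}\label{secflat}

In this section we prove Theorem \ref{mainflat}. As in Example \ref{iwasawa}, the submanifolds $X_L$ come from cosets of a single rational subgroup. This time the cosets are bent by a quadratic polynomial.

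\subsection{An obstruction to holomorphic connections}

\begin{lem}\label{atiyah}
Let $X$ be a complex nilmanifold with Lie algebra $\f e$, and set
\[
\f c:=\{Y\in\f e^{0,1}\mid[Y,\f e_\C]\subseteq\f e^{0,1}\}\,.
\]
If $T^{1,0}X$ admits a holomorphic connection, then $\f c$ is an ideal of $\f e_\C$.
\end{lem}
\begin{proof}
Here we view $\f e_\C$ as the space of left-invariant vector fields. Write the connection as $d+\omega$ in an invariant frame of $T^{1,0}X$. Its $(0,1)$-part is $\bar\partial$. So for $Y\in\f e^{0,1}$ the endomorphism $\omega(Y)$ is constant, equal to $Z\mapsto[Y,Z]^{1,0}$. It vanishes exactly when $Y\in\f c$.

Take $Y\in\f c$ and $Z\in\f e_\C$. The curvature of a holomorphic connection has type $(2,0)$, hence it vanishes on $(Y,Z)$. As $\omega(Y)=0$, this reads
\[
Y\bigl(\omega(Z)\bigr)=\omega([Y,Z])\,.
\]
The right-hand side is constant, because $[Y,Z]\in\f e^{0,1}$. The left-hand side has integral zero, because invariant vector fields preserve the invariant volume of $X$. Therefore $\omega([Y,Z])=0$, that is, $[Y,Z]\in\f c$.
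\end{proof}

\subsection{The construction}
Let $P$ be the $10$-dimensional space of real polynomials of degree at most $2$ on $\Im\HH$. For $y\in\HH$, let $\partial_y\in\mathrm{End}(P)$ be the derivative in the direction $\Im y$. It acts on $P^*$ by $\partial_y\nu:=-\nu\circ\partial_y$. Define a pairing $(P\otimes\HH)\times(P^*\otimes\HH)\to\HH$ by
\[
\langle\psi\otimes q,\nu\otimes q'\rangle:=\nu(\psi)\,qq'\,.
\]
It is left $\HH$-linear in the first argument, and satisfies
\begin{equation}\label{invariance}
\langle\partial_yv,m\rangle+\langle v,\partial_ym\rangle=0\,.
\end{equation}
On the left $\HH$-module
\[
\g:=\HH\oplus(P\otimes\HH)\oplus(P^*\otimes\HH)\oplus\HH\,,
\]
which has quaternionic dimension $22$, we put
\begin{equation}\label{product}
\nabla_{(y,v,m,c)}(y',v',m',c'):=\bigl(0,\ \partial_yv',\ \partial_ym',\ \langle v',m\rangle\bigr)\,.
\end{equation}
Its skew-symmetrisation is the bracket
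\begin{equation}\label{bracket}
[(y,v,m,c),(y',v',m',c')]=\bigl(0,\ \partial_yv'-\partial_{y'}v,\ \partial_ym'-\partial_{y'}m,\ \langle v',m\rangle-\langle v,m'\rangle\bigr)\,.
\end{equation}
This is a central extension of a semidirect product by a quaternionic representation, of the kind considered in \cite{BF11}.

\begin{lem}\label{ambient}
The bracket \eqref{bracket} makes $\g$ a nilpotent hypercomplex Lie algebra with flat Obata connection and $\Rad(\g,\HH)=\g$.
\end{lem}
\begin{proof}
Let $\xi=(y,v,m,c)$, and similarly for $\xi'$ and $\xi''$. The operators $\partial_y$ commute, so \eqref{invariance} gives
\[
[\nabla_\xi,\nabla_{\xi'}]\xi''=\bigl(0,0,0,\langle\partial_{y'}v'',m\rangle-\langle\partial_yv'',m'\rangle\bigr)=\bigl(0,0,0,\langle v'',\partial_ym'-\partial_{y'}m\rangle\bigr)=\nabla_{[\xi,\xi']}\xi''\,.
\]
Thus \eqref{product} is a left-symmetric product. It follows that \eqref{bracket} satisfies the Jacobi identity, and that $\nabla$ is flat and torsion-free. Each $\nabla_\xi$ is $\HH$-linear, so $\g$ is hypercomplex with Obata connection $\nabla$.

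The last summand of $\g$ is central. The quotient by it is the semidirect product of two abelian algebras, with $y$ acting through the nilpotent operator $\partial_y$. Hence $\g$ is nilpotent. Finally, $\g\supset\{y=0\}\supset\{y=v=m=0\}\supset0$ is a chain \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainflat}]
The monomials in $P$, their duals and the standard basis of $\HH$ give a basis of $\g$ with integer structure constants. Let $\Gamma$ be a corresponding lattice and $M:=\Gamma\backslash G$. This manifold is Obata-flat by Lemma \ref{ambient}. Like every hypercomplex nilmanifold, it has holonomy in $\SL(n,\HH)$, see \cite[Corollary 3.3]{BDV09}. The subalgebra $\h:=\{v=0\}$ is rational.

Fix $L\in S^2$, choose $L'\in S^2$ anticommuting with $L$, and let $\C_L:=\R+\R L$. Every $y\in\HH$ is uniquely of the form $y_0+w(y)L'$ with $y_0,w(y)\in\C_L$. The function $w$ depends only on $\Im y$, and $w(Ly)=Lw(y)$. Viewing $P\otimes\HH$ as a space of $\HH$-valued polynomials, we set
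\[
\phi:=w^2L'\in P\otimes\HH\,,\qquad z:=\exp(0,\phi,0,0)\,.
\]
From \eqref{bracket} we get $\Ad_z^{-1}(y,0,m,c)=(y,\partial_y\phi,m,c+\langle\phi,m\rangle)$, so that
\[
\f e:=\Ad_z^{-1}\h=\{(y,\partial_y\phi,m,c)\mid y,c\in\HH\,,\ m\in P^*\otimes\HH\}\,.
\]
Since $\partial_y\phi=2w(y)\,w\,L'$, we have $\partial_{Ly}\phi=L\,\partial_y\phi$. Hence $\f e$ is $L$-invariant, and $Hz$ projects to a sub-nilmanifold $X_L$ of $(M,L)$ with Lie algebra $\f e$.

It remains to apply Lemma \ref{atiyah}. For $\nu\in P^*$ and $\kappa\in\HH$, consider
\begin{align*}
Y_\nu&:=(0,0,\nu\otimes1,0)+\sqrt{-1}\,(0,0,\nu\otimes L,0)\in\f e^{0,1}\,,\\
C_\kappa&:=(0,0,0,\kappa)-\sqrt{-1}\,(0,0,0,L\kappa)\in\f e^{1,0}\,.
\end{align*}
The quaternion $\nu(\partial_y\phi)$ lies in $\C_LL'$, so it anticommutes with $L$. Therefore, for $Z=(y,\partial_y\phi,m,c)\in\f e$, formula \eqref{bracket} yields
\begin{equation}\label{key}
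[Z,Y_\nu]=Y_{\partial_y\nu}-C_{\nu(\partial_y\phi)}\,.
\end{equation}
Thus $Y_\nu\in\f c$ if and only if $\nu(\partial_y\phi)=0$ for all $y\in\HH$.

Let $\mu\in P^*$ be the evaluation at the origin. Each $\partial_y\phi$ vanishes there, so $Y_\mu\in\f c$. Taking $y=L'$ in \eqref{key}, we find $[Z,Y_\mu]=Y_\nu$ with $\nu=\partial_{L'}\mu$. However,
\[
\nu(\partial_{L'}\phi)=-(\partial_{L'}^2\phi)(0)=-2L'\neq0\,,
\]
so $Y_\nu\notin\f c$. Hence $\f c$ is not an ideal, and $T^{1,0}X_L$ admits no holomorphic connection.
\end{proof}

\begin{rmk}
A flat torsion-free connection preserving a complex structure is holomorphic, and a totally geodesic complex submanifold of $(M,L)$ would inherit such a connection. This justifies the assertions following Theorem \ref{mainflat}. On the other hand, Theorem \ref{maintwostep} applies to $M$ by Lemma \ref{ambient}. So on this manifold Question A has a negative answer, while Question B has a positive one.
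\end{rmk}

\end{document}
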